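\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{orp}{Open problem}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}

\newcommand{\GF}[1]{{\mathbb F}_{2^{#1}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{The classification of cyclic bent functions, with applications to MUBs, planar functions and spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m\ge 4$ be even. Cyclic bent functions are the Boolean functions $f$ on $\GF{m-1}\times\FF_2$ for which $f(ax_1,x_2)+f(bx_1,x_2+\epsilon)$ is bent whenever $a\ne b$ and $\epsilon\in\FF_2$. Ding, Mesnager, Tang and Xiong constructed quadratic examples from chains of subfields, and asked for a classification of the quadratic ones and for examples of higher degree. We prove that their construction yields every cyclic bent function, up to scaling $x_1$ and adding an affine function, and we count these functions exactly. The proof rests on two more general results, valid for odd and even $n$. The first states that if $2^n$ functions from $\FF_2^n$ to $\ZZ_4$ have bent pairwise differences, then all these differences are quadratic. The second determines all self-adjoint linearized polynomials $L$ for which $xL(x)$ permutes $\GF n$. As consequences, every complete set of mutually unbiased bases (MUBs) built from $\ZZ_4$-valued bent functions comes from a symplectic spread, and every planar function in characteristic two is quadratic. The last statement answers a question of Pott, Schmidt and Zhou.
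\end{abstract}

\section{Introduction}

Let $V_m$ be a vector space of dimension $m$ over $\FF_2$ with an inner product $\langle\cdot,\cdot\rangle$. The \emph{Walsh transform} of a Boolean function $f$ on $V_m$ is
\[
\mathcal W_f(\lambda)=\sum_{x\in V_m}(-1)^{f(x)+\langle\lambda,x\rangle},\qquad \lambda\in V_m,
\]
and $f$ is \emph{bent} if $\mathcal W_f$ takes only the values $\pm2^{m/2}$ \cite{Rot76}. From now on $m\ge4$ is even. Following Ding, Mesnager, Tang and Xiong \cite{DMTX}, we call a Boolean function $f$ on $\GF{m-1}\times\FF_2$ \emph{cyclic bent} if
\[
f(ax_1,x_2)+f(bx_1,x_2+\epsilon)
\]
is bent for all distinct $a,b\in\GF{m-1}$ and all $\epsilon\in\FF_2$. It is shown in \cite{DMTX} that each such function produces optimal codebooks, a complete set of MUBs, sequence families with low correlation, and a code with the parameters of the Kerdock code.

The main theorem of \cite{DMTX} is the following construction. Put $n=m-1$. By a \emph{chain} for $n$ we mean a sequence $\mathbf e=(e_0,\ldots,e_l)$ of integers with
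\[
1=e_0<e_1<\cdots<e_l=n,\qquad e_j\mid e_{j+1}\quad(0\le j<l).
\]
Choose $\gamma=(\gamma_0,\ldots,\gamma_{l-1})$ with
\begin{equation}\label{eq:gamma}
\gamma_j\in\GF{e_j},\qquad \gamma_0+\cdots+\gamma_j\ne0\qquad(0\le j<l).
\end{equation}
Then, by \cite[Theorem III.4]{DMTX}, the function
\begin{equation}\label{eq:Phi}
\Phi_{\mathbf e,\gamma}(x_1,x_2)=\sum_{j=0}^{l-1}Q_j(\gamma_jx_1)+x_2\tr^n_1(x_1),
\qquad
Q_j(x)=\sum_{k=1}^{(n/e_j-1)/2}\tr^n_1\bigl(x^{2^{ke_j}+1}\bigr),
\end{equation}
is cyclic bent. The other constructions that we know of are these.
\begin{itemize}
\item The function $K$ underlying the Kerdock code \cite{Ker72}, which is the case $l=1$ of (\ref{eq:Phi}).
\item The functions of Zhou, Ding and Li \cite{ZDL14}, which form the case $l=2$.
\item The quadratic functions that Abdukhalikov et al.\ \cite{ADMTX} obtained from the Kantor--Williams prequasifields \cite{KW10}, after linking quadratic cyclic bent functions with a special type of prequasifield.
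\end{itemize}
Two problems are left open at the end of \cite{DMTX}. Their parts on bent functions can be phrased as follows.

\begin{orp}\label{orp:quad}
Determine all quadratic cyclic bent functions.
\end{orp}

\begin{orp}\label{orp:deg}
Is there a cyclic bent function of algebraic degree at least $3$?
\end{orp}

We settle both by proving the converse of the theorem above, with no assumption on the degree: \emph{a Boolean function is cyclic bent if and only if it is the sum of an affine function and some $\Phi_{\mathbf e,\gamma}(cx_1,x_2)$ with $c\ne0$} (Theorem \ref{thm:main}). The two steps of the proof apply well beyond cyclic bent functions, and we give three applications of them.

The first application concerns MUBs. Kantor \cite{Kan26} calls a set of $2^n$ functions $V_n\to\ZZ_4$ \emph{mubent} if the difference of any two distinct members is bent. Each mubent set gives a complete set of MUBs of $\mathbb C^{2^n}$. The quadratic mubent sets correspond to symplectic spreads \cite{CCKS97}, and it is noted in \cite{Kan26} that all known examples are quadratic. We prove that every mubent set becomes quadratic once one of its members is subtracted from all of them. No symmetry is assumed here.

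The second application concerns planar functions in characteristic two, which Zhou \cite{Zhou13} introduced to describe $(2^n,2^n,2^n,1)$ relative difference sets in $\ZZ_4^n$. A function $\varphi:\GF n\to\GF n$ is \emph{planar} (or \emph{pseudo-planar}) if $x\mapsto\varphi(x+y)+\varphi(x)+xy$ is a permutation for each $y\ne0$. In characteristic three there are non-quadratic planar functions \cite{CM97}, and Pott, Schmidt and Zhou raised the corresponding question for characteristic two \cite[Problem 8.2]{PSZ14}.

\begin{orp}\label{orp:planar}
Is there a planar function on $\GF n$ that is not of Dembowski--Ostrom type, that is, one of algebraic degree at least $3$?
\end{orp}

Bartoli and Schmidt \cite{BS19} ruled out polynomials of degree at most $2^{n/4}$. We show that the answer is negative in general.

The third application concerns symplectic spreads with a cyclic group that fixes two members and is regular on the others. Kantor and Williams \cite{KW10} constructed such spreads from chains of subfields, and Dempwolff and M\"uller \cite{DM13} studied planes of this kind by means of permutation polynomials. We determine all such spreads over $\FF_2$.

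Section \ref{sec:pre} fixes notation and collects standard facts. Section \ref{sec:mubent} shows that mubent sets are quadratic (Theorem \ref{thm:mubent}). Section \ref{sec:pp} determines the permutation polynomials $xL(x)$ with $L$ self-adjoint (Theorem \ref{thm:pp}). Section \ref{sec:main} combines these results to classify and count cyclic bent functions (Theorem \ref{thm:main} and Corollary \ref{cor:count}). Section \ref{sec:app} contains the three applications, and Section \ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:pre}

Unless we say otherwise, $n$ is a positive integer of either parity. For $e\mid n$, the trace from $\GF n$ onto $\GF e$ is written $\tr^n_e$. We put $\ii=\sqrt{-1}$ and $\pi=1+\ii$. Since $2=-\ii\pi^2$, unique factorization in $\ZZ[\ii]$ gives
\begin{equation}\label{eq:gauss}
z\in\ZZ[\ii],\ |z|^2=2^k\quad\Longrightarrow\quad z\in\{\pm\pi^k,\ \pm\ii\pi^k\}.
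\end{equation}

For a Boolean function $g$ on $V_n$, put $B_g(x,y)=g(x+y)+g(x)+g(y)+g(0)$. We call $g$ \emph{quadratic} if its algebraic degree is at most $2$, or equivalently if $B_g$ is bilinear. Every alternating bilinear form arises as some $B_g$. An \emph{$r$-flat} is an affine subspace of dimension $r$. A Boolean function has degree less than $r$ if and only if its weight on every $r$-flat is even.

A function $h:V_n\to\ZZ_4$ is \emph{bent} if
\[
\mathcal W_h(\lambda)=\sum_{x\in V_n}\ii^{h(x)}(-1)^{\langle\lambda,x\rangle}
\]
has absolute value $2^{n/2}$ for all $\lambda$. It is \emph{quadratic} if there is a symmetric bilinear form $B_h:V_n\times V_n\to\FF_2$ with
\[
h(x+y)-h(x)-h(y)+h(0)=2B_h(x,y).
\]
The quadratic functions form a group, on which $h\mapsto B_h$ is additive. For a Boolean function $d$, let $\widehat d$ be the same function with its values regarded as the integers $0$ and $1$. Every $h:V_n\to\ZZ_4$ has a unique expression $h=\widehat d+2g$ with Boolean functions $d$ and $g$. The next lemma is standard (compare \cite{CCKS97,Kan26}).

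\begin{lemma}\label{lem:Z4}
Let $h=\widehat d+2g$ be a function from $V_n$ to $\ZZ_4$.

(1) $h$ is bent if and only if $\sum_x\ii^{h(x+y)-h(x)}=0$ for all $y\ne0$.

(2) If $h$ is quadratic, then $h$ is bent if and only if $B_h$ is nondegenerate.

(3) $h$ is quadratic if and only if $d$ is affine and $g$ is quadratic. In that case
\[
B_h(x,y)=\ell(x)\ell(y)+B_g(x,y),\qquad\text{where }\ell=d+d(0).
\]

(4) Every symmetric bilinear form belongs to some quadratic function. Two quadratic functions with the same form differ by a constant plus twice a linear Boolean function.
\end{lemma}

\begin{proof}
The Fourier transform of $y\mapsto\sum_x\ii^{h(x+y)-h(x)}$ is $|\mathcal W_h|^2$, which gives (1). For quadratic $h$, the sum in (1) equals $\ii^{h(y)-h(0)}\sum_x(-1)^{B_h(x,y)}$, which gives (2).

If $h$ is quadratic, reduction modulo $2$ shows that $d$ is affine. If $d$ is affine, then $\widehat d$ is $\widehat\ell$ or $1-\widehat\ell$, and $\widehat\ell(x+y)=\widehat\ell(x)+\widehat\ell(y)-2\widehat\ell(x)\widehat\ell(y)$. Hence
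\[
h(x+y)-h(x)-h(y)+h(0)=2\bigl(\ell(x)\ell(y)+B_g(x,y)\bigr),
\]
and (3) follows.

If $B$ is symmetric, then $\ell(x)=B(x,x)$ is linear and $B(x,y)+\ell(x)\ell(y)$ is alternating. So (3) provides a quadratic function with form $B$. Finally, if $B_h=0$, then $h-h(0)$ is a homomorphism $V_n\to\ZZ_4$, and its values lie in $2\ZZ_4$.
\end{proof}

Every $\FF_2$-bilinear form on $\GF n$ equals $\tr^n_1(xL(y))$ for a unique linearized polynomial $L(x)=\sum_{k\in\ZZ_n}c_kx^{2^k}$ over $\GF n$. We call $L$ \emph{self-adjoint} if this form is symmetric. The \emph{Dickson matrix} of $L$ is
\[
D_L=(d_{rs})_{r,s\in\ZZ_n},\qquad d_{rs}=c_{s-r}^{2^r}.
\]
We have $\tr^n_1(xL(y))=\sum_{r,s}d_{rs}x^{2^r}y^{2^s}$, so $L$ is self-adjoint exactly when $D_L$ is symmetric. The relation $d_{r+1,s+1}=d_{rs}^2$ shows that $\det D_L\in\FF_2$. By Dickson's criterion \cite[p.~362]{LN97}, $\det D_L=1$ if $L$ is bijective on $\GF n$, and $\det D_L=0$ otherwise.

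\section{Mubent sets are quadratic}\label{sec:mubent}

In this section we bound the degree of the functions in a mubent set, and then transfer the bound to Boolean functions.

\subsection{Quaternary functions}

\begin{theorem}\label{thm:mubent}
Let $\mathcal A$ be a set of size $2^n$, and let $h_a:V_n\to\ZZ_4$ $(a\in\mathcal A)$ be functions such that $h_a-h_b$ is bent whenever $a\ne b$. Then $h_a-h_b$ is quadratic for all $a,b\in\mathcal A$.
\end{theorem}

We prove the theorem after two lemmas. Let $R=\{z/k: z\in\ZZ[\ii],\ k\text{ an odd integer}\}$. This is a local ring with maximal ideal $\pi R$ and residue field $\FF_2$. Complex conjugation preserves each ideal $\pi^rR$.

\begin{lemma}\label{lem:lattice}
Under the hypotheses of Theorem \ref{thm:mubent}, assume that one of the functions $h_a$ is zero. Then for every $b\in\mathcal A$ and every $r$-flat $E$ of $V_n$,
\[
\sum_{x\in E}\ii^{h_b(x)}\in\pi^rR.
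\]
\end{lemma}

\begin{proof}
Let $U$ be the space of all functions $V_n\to\mathbb Q(\ii)$, which has dimension $2^n$ over $\mathbb Q(\ii)$. For $u,w\in U$ put
\[
[u,w]=\pi^{-n}\sum_{x\in V_n}u(x)\overline{w(x)}.
\]
Let $u_a=\ii^{h_a}$, and let $\ell$ be any affine Boolean function. If $a\ne b$, then $\pi^n[(-1)^\ell u_a,u_b]$ is, up to sign, a value of $\mathcal W_{h_a-h_b}$. By (\ref{eq:gauss}), $[(-1)^\ell u_a,u_b]$ is then one of $\pm1,\pm\ii$. If $a=b$, it is $0$ or $\pm2^n/\pi^n=\pm\overline\pi^{\,n}$. So in all cases it lies in $R$, and
\begin{equation}\label{eq:gram}
[(-1)^\ell u_a,u_b]\equiv
\begin{cases}
1,&a\ne b,\\
0,&a=b
\end{cases}
\pmod{\pi R}.
\end{equation}

Take $\ell=0$ first. The matrix $G=([u_a,u_b])_{a,b\in\mathcal A}$ reduces modulo $\pi$ to $J+I$, where $J$ is the all-one matrix. As $|\mathcal A|$ is even, $(J+I)^2=I$ over $\FF_2$. Therefore $G$ is invertible over $R$. In particular the $2^n$ functions $u_a$ are linearly independent, and so they form a basis of $U$. Put
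\[
\Lambda=\sum_{a\in\mathcal A}Ru_a.
\]
If $u=\sum_az_au_a\in U$, the row vector $([u,u_b])_b$ equals $(z_a)_aG$. Since $G$ is invertible over $R$, this shows that
\begin{equation}\label{eq:dual}
\Lambda=\{u\in U: [u,u_b]\in R\text{ for all }b\in\mathcal A\}.
\end{equation}

Now let $\ell$ be arbitrary. The right-hand side of (\ref{eq:gram}) does not depend on $\ell$, so $[u_a-(-1)^\ell u_a,u_b]\in\pi R$ for all $a$ and $b$. By (\ref{eq:dual}),
\[
\frac{1-(-1)^\ell}{\pi}\,u_a=-\ii\,\pi\widehat\ell\,u_a\in\Lambda\qquad(a\in\mathcal A).
\]
Thus pointwise multiplication by $\pi\widehat\ell$ maps $\Lambda$ into itself, for every affine $\ell$.

The constant function $1$ is one of the $u_a$, so it lies in $\Lambda$. The indicator function $1_E$ of an $r$-flat is a product of $n-r$ functions $\widehat\ell$ with $\ell$ affine. Hence $\pi^{n-r}1_E\in\Lambda$, and (\ref{eq:dual}) yields
\[
\pi^{-r}\sum_{x\in E}\overline{u_b(x)}=[\pi^{n-r}1_E,u_b]\in R.
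\]
Taking complex conjugates proves the lemma.
\end{proof}

\begin{lemma}\label{lem:flats}
Let $h:V_n\to\ZZ_4$ satisfy $\sum_{x\in E}\ii^{h(x)}\in\pi^rR$ for all $r$-flats $E$ with $r\in\{2,3\}$. Then $h$ is quadratic.
\end{lemma}

\begin{proof}
Write $h=\widehat d+2g$. Since $\ii-1=\ii\pi$ and $2\in\pi^2R$,
\[
\ii^h=(1+\ii\pi\widehat d\,)(1-2\widehat g)\equiv1+\ii\pi\widehat d-2\widehat g\pmod{\pi^3R}.
\]
Let $\wt_E$ denote the weight on $E$. If $\dim E\ge2$, then $4$ divides $|E|$, and so
\[
\sum_{x\in E}\ii^{h(x)}\equiv\ii\pi\,\wt_E(d)-2\,\wt_E(g)\pmod{\pi^3R}.
\]
For a $2$-flat $E$ the left-hand side lies in $\pi^2R$, which forces $\wt_E(d)$ to be even. Hence $d$ is affine. For a $3$-flat $E$ we therefore have $\wt_E(d)\in\{0,4,8\}$. It follows that $2\,\wt_E(g)\in\pi^3R$, so $\wt_E(g)$ is even. Hence $g$ is quadratic, and Part (3) of Lemma \ref{lem:Z4} applies.
\end{proof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:mubent}]
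Fix $b\in\mathcal A$. The family $(h_a-h_b)_{a\in\mathcal A}$ satisfies the hypotheses of Lemma \ref{lem:lattice}. By Lemma \ref{lem:flats}, each of its members is quadratic.
\end{IEEEproof}

\begin{remark}
Over $\ZZ[\ii]$, the vectors $\pi^{n-\dim E}1_E$ span the Barnes--Wall lattice, whose relation to Reed--Muller codes is classical \cite{For88}. Lemma \ref{lem:flats} is an instance of that relation. Degree bounds obtained from the divisibility of character sums go back to Rothaus \cite{Rot76}; see \cite{BB25} for planar functions in odd characteristic. The new ingredient here is (\ref{eq:dual}), which holds because a mubent set has exactly as many members as the dimension of $U$.
\end{remark}

\subsection{Boolean functions}

Let $n=m-1$. To a Boolean function $f$ on $V_n\times\FF_2$ we attach the function
\begin{equation}\label{eq:gray}
h_f=\widehat d+2g,\qquad g(x)=f(x,0),\quad d(x)=f(x,0)+f(x,1),
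\end{equation}
from $V_n$ to $\ZZ_4$. This is the inverse of the Gray map \cite{HKCSS}, and $f(x_1,x_2)=g(x_1)+x_2d(x_1)$. The following identity is taken from the proof of \cite[Theorem IV.1]{DMTX}.

\begin{lemma}\label{lem:gray}
Let $f,f'$ be Boolean functions on $V_n\times\FF_2$, and put $F_\epsilon(x_1,x_2)=f(x_1,x_2)+f'(x_1,x_2+\epsilon)$. Then for all $\lambda\in V_n$,
\[
2\,\mathcal W_{h_f-h_{f'}}(\lambda)=\mathcal W_{F_0}(\lambda,0)+\ii\,\mathcal W_{F_1}(\lambda,1).
\]
In particular, if $F_0$ and $F_1$ are bent, then so is $h_f-h_{f'}$.
\end{lemma}

\begin{proof}
Checking the four cases shows that $\ii^{h_f(x)}=\frac{1+\ii}2(-1)^{f(x,0)}+\frac{1-\ii}2(-1)^{f(x,1)}$. Hence
\[
2\,\ii^{h_f(x)-h_{f'}(x)}=\sum_{s\in\FF_2}(-1)^{F_0(x,s)}+\ii\sum_{s\in\FF_2}(-1)^{F_1(x,s)+s}.
\]
Multiplying by $(-1)^{\langle\lambda,x\rangle}$ and summing over $x$ gives the identity. If $F_0$ and $F_1$ are bent, it yields $4|\mathcal W_{h_f-h_{f'}}(\lambda)|^2=2^{m+1}=2^{n+2}$.
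\end{proof}

\begin{corollary}\label{cor:boolean}
Let $f_a$ $(a\in\mathcal A)$ be $2^{m-1}$ Boolean functions on $V_{m-1}\times\FF_2$, one of which is zero. If $f_a(x_1,x_2)+f_b(x_1,x_2+\epsilon)$ is bent for all $a\ne b$ and $\epsilon\in\FF_2$, then all the functions $h_{f_a}$ and $f_a$ are quadratic.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:gray} and Theorem \ref{thm:mubent}, each $h_{f_a}$ is quadratic. By Part (3) of Lemma \ref{lem:Z4}, $f_a(x_1,x_2)=g(x_1)+x_2d(x_1)$ with $g$ quadratic and $d$ affine.
\end{proof}

\section{Permutation polynomials from self-adjoint linearized polynomials}\label{sec:pp}

In this section $n\ge2$. Given a chain $\mathbf e$ for $n$, write $T_j=\tr^n_{e_j}$, so that $T_0$ is the absolute trace and $T_l(x)=x$. Let $\alpha=(\alpha_0,\ldots,\alpha_{l-1})$ satisfy
\begin{equation}\label{eq:alpha}
\alpha_j\in\GF{e_j}^\star\quad(0\le j<l),\qquad \alpha_j\ne\alpha_{j-1}\quad(1\le j<l).
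\end{equation}
In particular $\alpha_0=1$. Define
\begin{equation}\label{eq:L}
L_{\mathbf e,\alpha}(x)=T_0(x)+\sum_{j=0}^{l-1}\alpha_j\bigl(T_j(x)+T_{j+1}(x)\bigr).
\end{equation}
This polynomial is self-adjoint, because $\tr^n_1(\beta xT_j(y))=\tr^{e_j}_1(\beta T_j(x)T_j(y))$ for $\beta\in\GF{e_j}$. Its coefficients are
\begin{equation}\label{eq:coef}
c_0=1,\qquad c_k=1+\alpha_j\quad\text{for }k\in e_j\ZZ_n\setminus e_{j+1}\ZZ_n.
\end{equation}

\begin{theorem}\label{thm:pp}
Let $L$ be a self-adjoint linearized polynomial over $\GF n$. The following are equivalent.

(1) The map $x\mapsto aL(ax)+bL(bx)$ is bijective for all distinct $a,b\in\GF n$.

(2) The polynomial $xL(x)$ permutes $\GF n$.

(3) $L(x)=cL_{\mathbf e,\alpha}(cx)$, where $c\in\GF n^\star$, $\mathbf e$ is a chain for $n$ with $n/e_1$ odd, and $\alpha$ satisfies (\ref{eq:alpha}).

Moreover, $L$ determines $c$, $\mathbf e$ and $\alpha$.
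\end{theorem}

\begin{remark}
That the polynomials in (3) have properties (1) and (2) is known; see \cite{KW10,DM13}, and \cite{BCHO01,LC07} for the recursion that we use to verify it. The new assertion is that there are no other examples.
\end{remark}

The proof needs three lemmas. For a square matrix $M$ and a set $S$ of indices, $M_S$ is the principal submatrix on $S$ and $S^c$ is the complementary set. We put $\det M_\emptyset=1$.

\begin{lemma}\label{lem:det}
If $M$ and $N$ are symmetric matrices of the same size over a field of characteristic two, then
\[
\det(M+N)=\sum_S\det M_S\,\det N_{S^c}.
\]
\end{lemma}

\begin{proof}
By multilinearity and Laplace expansion, $\det(M+N)$ is the sum of $\det M_{S,S'}\det N_{S^c,S'^c}$ over all pairs consisting of a row set $S$ and a column set $S'$ of the same size. By symmetry, the terms for $(S,S')$ and $(S',S)$ are equal. They cancel when $S\ne S'$.
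\end{proof}

Let $X$ be a finite set, and let each pair of distinct points $r,s\in X$ carry a label $a_{rs}=a_{sr}\in\GF n^\star$. We call the labelling \emph{tree-like} if the following conditions hold.
\begin{itemize}
\item[(T1)] For distinct $r,s,t$, two of $a_{rs},a_{rt},a_{st}$ are equal.
\item[(T2)] For distinct $r,s,t,u$, two of $a_{rs}a_{tu},\ a_{rt}a_{su},\ a_{ru}a_{st}$ are equal.
\end{itemize}

\begin{lemma}\label{lem:minors}
Let $L(x)=\sum_kc_kx^{2^k}$ be self-adjoint and satisfy (1) of Theorem \ref{thm:pp}, and let $D=(d_{rs})$ be its Dickson matrix. Then
\begin{equation}\label{eq:minors}
\det D_S\,\det D_{S^c}=1\qquad\text{for all }S\subseteq\ZZ_n.
\end{equation}
In particular $c_0\ne0$. If $c_0=1$, then $a_{rs}=1+d_{rs}$ is a tree-like labelling of $\ZZ_n$.
\end{lemma}

\begin{proof}
For $\tau\in\GF n$, the Dickson matrix of $L(x)+\tau L(\tau x)$ is $D+YDY$, where $Y=\mathrm{diag}(\tau,\tau^2,\ldots,\tau^{2^{n-1}})$. Its determinant is $1$ for $\tau\ne1$ and $0$ for $\tau=1$. Identify $\ZZ_n$ with $\{0,\ldots,n-1\}$ and put $k(S)=\sum_{r\in S}2^r$. With $z=\tau^2$, Lemma \ref{lem:det} gives
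\[
\sum_{S\subseteq\ZZ_n}\det D_S\,\det D_{S^c}\,z^{k(S)}=(1+z)^{2^n-1}=\sum_{k=0}^{2^n-1}z^k
\]
for all $z\in\GF n$. Both sides are polynomials of degree less than $2^n$, and $k(S)$ takes each of the values $0,\ldots,2^n-1$ once. Comparing coefficients proves (\ref{eq:minors}). The cases $S=\emptyset$ and $S=\{0\}$ give $\det D=1$ and $c_0\ne0$.

Jacobi's identity $\det(D^{-1})_S=\det D_{S^c}/\det D$ turns (\ref{eq:minors}) into
\begin{equation}\label{eq:recip}
\det D_S\,\det(D^{-1})_S=1.
\end{equation}
Assume $c_0=1$. Then all diagonal entries of $D$ are $1$, and by (\ref{eq:recip}) the same is true of $D^{-1}$. So $D=J+A$ and $D^{-1}=J+A'$, where $A=(a_{rs})$ and $A'=(a'_{rs})$ are alternating. As $J$ has rank one, Lemma \ref{lem:det} gives
\[
\det D_S=\det A_S+\sum_{r\in S}\det A_{S\setminus\{r\}}.
\]
The determinant of an alternating matrix is $0$ in odd size and is the square of the Pfaffian in even size. Therefore
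\begin{align*}
\det D_{\{r,s\}}&=a_{rs}^2,\\
\det D_{\{r,s,t\}}&=(a_{rs}+a_{rt}+a_{st})^2,\\
\det D_{\{r,s,t,u\}}&=(a_{rs}a_{tu}+a_{rt}a_{su}+a_{ru}a_{st})^2,
\end{align*}
and the same formulas hold for $D^{-1}$ with $A'$ in place of $A$.

For $|S|=2$, equation (\ref{eq:recip}) now says that $a_{rs}\ne0$ and $a'_{rs}=a_{rs}^{-1}$. For $|S|=3$ and $|S|=4$, it says that the three quantities $\xi,\eta,\zeta$ listed in (T1) and (T2), respectively, satisfy
\[
(\xi+\eta+\zeta)(\xi^{-1}+\eta^{-1}+\zeta^{-1})=1.
\]
It follows that
\[
(\xi+\eta)(\eta+\zeta)(\zeta+\xi)=(\xi+\eta+\zeta)(\xi\eta+\eta\zeta+\zeta\xi)+\xi\eta\zeta=0,
\]
so two of them are equal.
\end{proof}

For a labelled set $X$ and $\beta\in\GF n^\star$, let $\Gamma_\beta(X)$ be the graph on $X$ whose edges are the pairs with label \emph{different} from $\beta$. The next lemma is a form of the known structure theory of colourings without rainbow triangles \cite{Gal67} and of symbolic ultrametrics \cite{BD98}. We give a direct proof.

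\begin{lemma}\label{lem:tree}
If $|X|\ge2$ and the labelling is tree-like, then there is exactly one $\beta\in\GF n^\star$ for which $\Gamma_\beta(X)$ is disconnected.
\end{lemma}

\begin{proof}
If $\Gamma_\beta(X)$ is disconnected, its complement is connected. This complement is a spanning subgraph of $\Gamma_{\beta'}(X)$ for every $\beta'\ne\beta$, which proves uniqueness.

Existence is clear for $|X|=2$, and we continue by induction. Let $|X|\ge3$ and $v\in X$, and choose $\beta$ such that $\Gamma_\beta(X\setminus\{v\})$ has components $X_1,\ldots,X_p$ with $p\ge2$. Every pair of points from different components has label $\beta$. If $a_{vr}=\beta$ for all $r$ in some component, then $\Gamma_\beta(X)$ is disconnected. So assume that each component contains a point $r$ with $a_{vr}\ne\beta$.

If $r$ and $s$ are two such points in different components, then $a_{rs}=\beta$, and (T1) gives $a_{vr}=a_{vs}$. Since $p\ge2$, all labels $a_{vr}\ne\beta$ therefore have a common value $\delta$. If $a_{vr}=\delta$ for all $r\ne v$, then $v$ is isolated in $\Gamma_\delta(X)$ and we are done.

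Otherwise both labels $\beta$ and $\delta$ occur between $v$ and one component, say $X_1$. As $X_1$ is connected, there are $r,s\in X_1$ with $a_{vr}=\delta$, $a_{vs}=\beta$ and $a_{rs}\ne\beta$. By (T1), $a_{rs}=\delta$. Choose $t\in X_2$ with $a_{vt}=\delta$. Then
\[
a_{vt}a_{rs}=\delta^2,\qquad a_{vr}a_{st}=\beta\delta,\qquad a_{vs}a_{rt}=\beta^2.
\]
These three elements are distinct, because $\beta$ and $\delta$ are distinct and nonzero and the characteristic is two. This contradicts (T2).
\end{proof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:pp}]
Put $P(x)=xL(x)$. For $x\ne0$, the equation $aL(ax)=bL(bx)$ is equivalent to $P(ax)=P(bx)$. So (1) and (2) are equivalent. These conditions, and self-adjointness, are preserved when $L(x)$ is replaced by $cL(cx)$ with $c\ne0$.

(1) $\Rightarrow$ (3). By Lemma \ref{lem:minors} we have $c_0\ne0$. After a replacement as above we may assume that $c_0=1$. Then $a_{rs}=1+d_{rs}$ is a tree-like labelling of $\ZZ_n$, and $a_{r+1,s+1}=a_{rs}^2$.

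We construct the chain recursively, starting from $e_0=1$. Suppose that a divisor $e_j<n$ of $n$ has been defined, and let $H_j=e_j\ZZ_n$. By Lemma \ref{lem:tree}, there is a unique $\alpha_j\in\GF n^\star$ such that $\Gamma_{\alpha_j}(H_j)$ is disconnected. Translation by $e_j$ permutes $H_j$ and raises all labels to the power $2^{e_j}$. Uniqueness therefore gives $\alpha_j^{2^{e_j}}=\alpha_j$, that is, $\alpha_j\in\GF{e_j}^\star$.

Consequently $\Gamma_{\alpha_j}(H_j)$ is invariant under all translations of $H_j$. The component containing $0$ is thus a proper subgroup $H_{j+1}=e_{j+1}\ZZ_n$ of $H_j$, where $e_j\mid e_{j+1}\mid n$ and $e_{j+1}>e_j$. For $k\in H_j\setminus H_{j+1}$ we have $a_{0k}=\alpha_j$, that is, $c_k=1+\alpha_j$. Moreover $\Gamma_{\alpha_j}(H_{j+1})$ is connected, so $\alpha_{j+1}\ne\alpha_j$ if $e_{j+1}<n$. The process ends with $e_l=n$. Then (\ref{eq:alpha}) holds, and $L=L_{\mathbf e,\alpha}$ by (\ref{eq:coef}).

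It remains to show that $n/e_1$ is odd. If not, let $j$ be the largest index with $n/e_j$ even, so that $1\le j<l$. For $x\in\GF{e_{j+1}}$ and $k>j$ we have $T_k(x)=x$. Hence, on this subfield,
\[
L(x)=\alpha_jx+N(x),\qquad N(x)=T_0(x)+\sum_{k<j}\alpha_k\bigl(T_k(x)+T_{k+1}(x)\bigr)+\alpha_jT_j(x).
\]
Here $N(x)$ lies in $\GF{e_j}$ and depends only on $T_j(x)$. The restriction of $T_j$ to $\GF{e_{j+1}}$ is $\tr^{e_{j+1}}_{e_j}$, which is onto $\GF{e_j}$. So we can choose $x\in\GF{e_{j+1}}$ such that $T_j(x)$ is a nonzero element of the kernel of $\tr^{e_j}_{e_{j-1}}$. Then $N(x)=(\alpha_{j-1}+\alpha_j)T_j(x)\ne0$. Put $u=N(x)/\alpha_j\in\GF{e_j}^\star$. As $n/e_j$ is even, $T_j(u)=0$, and so $N(x+u)=N(x)$. Therefore $L(x)=\alpha_j(x+u)$ and $L(x+u)=\alpha_jx$. This gives $P(x)=P(x+u)$, contrary to (2).

(3) $\Rightarrow$ (2). We may assume $c=1$, and we use induction on $l$. If $l=1$, then $P(x)=x^2$. Let $l\ge2$ and $T=T_{l-1}$. Then
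\[
L(x)=M(T(x))+\alpha_{l-1}\bigl(x+T(x)\bigr),
\]
where $M$ is the polynomial (\ref{eq:L}) over $\GF{e_{l-1}}$ for the chain $(e_0,\ldots,e_{l-1})$. With $y=T(x)$ we obtain $T(P(x))=yM(y)$. Suppose $P(x)=P(x')$. By induction $T(x')=y$, and then
\[
\alpha_{l-1}(x+x')^2=(x+x')\bigl(M(y)+\alpha_{l-1}y\bigr).
\]
Hence $x+x'\in\GF{e_{l-1}}$. Since $n/e_{l-1}$ is odd, $x+x'=T(x+x')=0$.

Finally, $c^2$ is the coefficient of $x$ in $L$, so $L$ determines $c$ and the coefficients $c_k$ of $L_{\mathbf e,\alpha}$. Once $e_j<n$ is known, (\ref{eq:coef}) gives $\alpha_j=1+c_{e_j}$. By (\ref{eq:alpha}), $e_{j+1}$ is the least positive multiple $k<n$ of $e_j$ with $c_k\ne c_{e_j}$, or $n$ if there is no such $k$. This proves uniqueness.
\end{IEEEproof}

\section{The classification of cyclic bent functions}\label{sec:main}

We can now state the main result. In this section $n=m-1$, so $n$ is odd.

\begin{theorem}\label{thm:main}
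Let $m\ge4$ be even. A Boolean function $f$ on $\GF{m-1}\times\FF_2$ is cyclic bent if and only if
\begin{equation}\label{eq:main}
f(x_1,x_2)=\Phi_{\mathbf e,\gamma}(cx_1,x_2)+\tr^{m-1}_1(\lambda x_1)+ux_2+v,
\end{equation}
where $\mathbf e$ is a chain for $m-1$, $\gamma$ satisfies (\ref{eq:gamma}) with all $\gamma_j\ne0$, $c\in\GF{m-1}^\star$, $\lambda\in\GF{m-1}$ and $u,v\in\FF_2$. These parameters are uniquely determined by $f$. In particular, every cyclic bent function has algebraic degree $2$.
\end{theorem}

Before giving the proof, we record the resulting enumeration.

\begin{corollary}\label{cor:count}
The number of cyclic bent functions on $\GF{m-1}\times\FF_2$ is $2^{m+1}(2^{m-1}-1)\,\nu(m-1)$, where
\[
\nu(n)=\sum_{\mathbf e}\ \prod_{j=1}^{l-1}(2^{e_j}-2)
\]
and the sum runs over all chains $\mathbf e=(e_0,\ldots,e_l)$ for $n$. If $m-1$ is prime, every cyclic bent function is the sum of an affine function and a scaled Kerdock function $K(cx_1,x_2)$.
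\end{corollary}

\begin{proof}
We must have $\gamma_0=1$. For $1\le j<l$, the element $\gamma_j\in\GF{e_j}$ has to avoid the two distinct values $0$ and $\gamma_0+\cdots+\gamma_{j-1}$. There are $2^{m-1}-1$ choices of $c$ and $2^{m+1}$ affine functions. If $n$ is prime, the only chain is $(1,n)$.
\end{proof}

For example, $\nu(9)=7$, $\nu(15)=37$ and $\nu(27)=3577$.

The following lemma matches the parameters of (\ref{eq:Phi}) with those of (\ref{eq:L}).

\begin{lemma}\label{lem:match}
Fix a chain $\mathbf e$ for $n$. The rule $\alpha_j=(\gamma_0+\cdots+\gamma_j)^2$ is a bijection from the sequences $\gamma$ allowed in Theorem \ref{thm:main} onto the sequences $\alpha$ satisfying (\ref{eq:alpha}). For $\Phi=\Phi_{\mathbf e,\gamma}$, the function $h_\Phi$ is quadratic, and its form is $\tr^n_1(xL_{\mathbf e,\alpha}(y))$.
\end{lemma}

\begin{proof}
The inverse rule is $\gamma_j^2=\alpha_j+\alpha_{j-1}$, where $\alpha_{-1}=0$. This gives the first assertion. As in \cite[Lemma III.6]{DMTX},
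\[
B_{Q_j}(x,y)=\sum_{k=1}^{n/e_j-1}\tr^n_1\bigl(xy^{2^{ke_j}}\bigr)=\tr^n_1\bigl(x(T_j(y)+T_l(y))\bigr).
\]
Let $g(x)=\sum_jQ_j(\gamma_jx)$. Since $\gamma_j\in\GF{e_j}$ and $T_j+T_l=\sum_{k=j}^{l-1}(T_k+T_{k+1})$, we obtain
\[
B_g(x,y)=\tr^n_1\Bigl(x\sum_{j=0}^{l-1}\gamma_j^2\bigl(T_j(y)+T_l(y)\bigr)\Bigr)
=\tr^n_1\Bigl(x\sum_{k=0}^{l-1}\alpha_k\bigl(T_k(y)+T_{k+1}(y)\bigr)\Bigr).
\]
By (\ref{eq:gray}), $h_\Phi=\widehat{T_0}+2g$. By Part (3) of Lemma \ref{lem:Z4}, this function is quadratic with form $T_0(x)T_0(y)+B_g(x,y)=\tr^n_1(xL_{\mathbf e,\alpha}(y))$.
\end{proof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
The set of cyclic bent functions is closed under adding affine functions and under the substitutions $x_1\mapsto cx_1$ with $c\ne0$. The same is true of the set of functions (\ref{eq:main}).

\emph{Necessity.} Let $f$ be cyclic bent. After adding the affine function $f(0,x_2)$, we may assume that $f(0,0)=f(0,1)=0$. The functions $f_a(x_1,x_2)=f(ax_1,x_2)$, $a\in\GF n$, then satisfy the hypotheses of Corollary \ref{cor:boolean}. So $h=h_f$ is quadratic, and $B_h(x,y)=\tr^n_1(xL(y))$ for a self-adjoint $L$.

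We have $h_{f_a}(x)=h(ax)$. For $a\ne b$, the function $h(ax)-h(bx)$ is bent by Lemma \ref{lem:gray}, and its form is
\begin{equation}\label{eq:formab}
\tr^n_1\bigl(x(aL(ay)+bL(by))\bigr).
\end{equation}
By Part (2) of Lemma \ref{lem:Z4}, $L$ satisfies condition (1) of Theorem \ref{thm:pp}. Hence $L(x)=cL_{\mathbf e,\alpha}(cx)$. Let $\gamma$ correspond to $\alpha$ as in Lemma \ref{lem:match}, and put $f'(x_1,x_2)=\Phi_{\mathbf e,\gamma}(cx_1,x_2)$. Then $h_f$ and $h_{f'}$ have the same form, and both vanish at $0$. By Part (4) of Lemma \ref{lem:Z4}, $h_f(x)=h_{f'}(x)+2\tr^n_1(\lambda x)$ for some $\lambda$. By (\ref{eq:gray}), this means that $f=f'+\tr^n_1(\lambda x_1)$.

\emph{Uniqueness.} In (\ref{eq:main}) we have $f(0,x_2)=ux_2+v$, which determines $u$ and $v$. So let $u=v=0$. By Lemma \ref{lem:match}, the form of $h_f$ is $\tr^n_1(cxL_{\mathbf e,\alpha}(cy))$. By Theorem \ref{thm:pp}, it determines $c$, $\mathbf e$ and $\alpha$. These determine $\gamma$, and then $\lambda$.

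\emph{Sufficiency.} This is \cite[Theorem III.4]{DMTX}, and it can also be read off from the results above. Let $f=\Phi_{\mathbf e,\gamma}$, let $a\ne b$, and put $F_\epsilon(x_1,x_2)=f(ax_1,x_2)+f(bx_1,x_2+\epsilon)$. By Lemma \ref{lem:match} and Theorem \ref{thm:pp}, the form (\ref{eq:formab}) of $h_f(ax)-h_f(bx)$ is nondegenerate, so this function is bent. Lemma \ref{lem:gray} then gives
\[
|\mathcal W_{F_0}(\mu,0)+\ii\,\mathcal W_{F_1}(\mu,1)|^2=2^{m+1}\qquad(\mu\in\GF n).
\]
As $m$ is even, (\ref{eq:gauss}) shows that both Walsh values are $\pm2^{m/2}$. Since $F_1=F_0+\tr^n_1(bx_1)$, we have $\mathcal W_{F_1}(\mu,1)=\mathcal W_{F_0}(\mu+b,1)$. Hence $F_0$ is bent, and so is $F_1$.
\end{IEEEproof}

\begin{remark}\label{rem:semi}
A Boolean function $g$ on $\GF n$ is \emph{cyclic semi-bent} if the Walsh values of $g(ax)+g(bx)$ lie in $\{0,\pm2^{(n+1)/2}\}$ whenever $a\ne b$. The restrictions $f(x_1,0)$ and $f(x_1,1)$ of a cyclic bent function have this property \cite[Theorem VII.4]{DMTX}, and Theorem \ref{thm:main} lists all functions that arise in this way. If $g$ is one of them and $B_g(x,y)=\tr^n_1(xM(y))$, then every monomial $y^{2^k}$ with $0<k<n$ occurs in $M$. So for $n\ge5$ the cyclic semi-bent function $\tr^n_1(x^3)$ is not a restriction of a cyclic bent function.
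\end{remark}

\section{Applications to MUBs, planar functions and spreads}\label{sec:app}

In this section $n$ may again be odd or even.

\subsection{Mutually unbiased bases from mubent sets}

For $h:V_n\to\ZZ_4$, define the orthonormal basis
\[
\mathcal B_h=\Bigl\{2^{-n/2}\bigl(\ii^{h(x)}(-1)^{\langle\lambda,x\rangle}\bigr)_{x\in V_n}:\lambda\in V_n\Bigr\}
\]
of $\mathbb C^{2^n}$. It is unbiased to the standard basis $\mathcal B_\infty$, and it is unbiased to $\mathcal B_{h'}$ exactly when $h-h'$ is bent. A \emph{symplectic spread set} is a set of $2^n$ symmetric bilinear forms on $V_n$ in which the sum of any two distinct members is nondegenerate. Choosing a quadratic function for each form gives, together with $\mathcal B_\infty$, the complete set of MUBs attached to the spread in \cite{CCKS97}. By Part (4) of Lemma \ref{lem:Z4}, other choices change the vectors only by order and by scalar factors.

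\begin{theorem}\label{thm:MUB}
Suppose that $\mathcal B_\infty$ and the bases $\mathcal B_{h_a}$ $(a\in\mathcal A)$ form a complete set of $2^n+1$ MUBs of $\mathbb C^{2^n}$. Then a diagonal unitary matrix maps this set onto a complete set attached to a symplectic spread set.
\end{theorem}

\begin{proof}
Fix $b\in\mathcal A$. The matrix $\mathrm{diag}(\ii^{-h_b(x)})$ fixes the vectors of $\mathcal B_\infty$ up to scalars and maps $\mathcal B_{h_a}$ to $\mathcal B_{h_a-h_b}$. The functions $h_a-h_b$ are quadratic by Theorem \ref{thm:mubent}. By Part (2) of Lemma \ref{lem:Z4}, their forms are a symplectic spread set.
\end{proof}

\subsection{Planar functions in characteristic two}

The next theorem answers Open problem \ref{orp:planar}. The passage from planar functions to MUBs, with which its proof begins, is known; see \cite{Abd15}.

\begin{theorem}\label{thm:planar}
Every planar function $\varphi:\GF n\to\GF n$ has algebraic degree at most $2$. Equivalently,
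\[
\varphi(x)=\sum_{0\le r<s<n}\beta_{rs}x^{2^r+2^s}+\sum_{0\le r<n}\beta_rx^{2^r}+\beta
\]
with coefficients in $\GF n$.
\end{theorem}

\begin{proof}
For $a\in\GF n$, Part (4) of Lemma \ref{lem:Z4} provides a quadratic function $q_a:\GF n\to\ZZ_4$ with form $\tr^n_1(axy)$ and $q_a(0)=0$. We take $q_0=0$. Put $h_a(x)=q_a(x)+2\tr^n_1(a\varphi(x))$. Then
\[
h_a(x+y)-h_a(x)=q_a(y)+2\tr^n_1\bigl(a(\varphi(x+y)+\varphi(x)+xy)\bigr).
\]
Let $a\ne b$, $h=h_a-h_b$ and $y\ne0$. Since $\varphi$ is planar,
\[
\sum_{x\in\GF n}\ii^{h(x+y)-h(x)}=\ii^{q_a(y)-q_b(y)}\sum_{z\in\GF n}(-1)^{\tr^n_1((a+b)z)}=0.
\]
So $h$ is bent by Part (1) of Lemma \ref{lem:Z4}. As $h_0=0$, Theorem \ref{thm:mubent} shows that every $h_a$ is quadratic. Then so is $h_a-q_a=2\tr^n_1(a\varphi)$. Hence every component $\tr^n_1(a\varphi)$ of $\varphi$ has degree at most $2$.
\end{proof}

\begin{remark}
It follows that $x*y=xy+\varphi(x+y)+\varphi(x)+\varphi(y)+\varphi(0)$ is a commutative presemifield multiplication for every planar $\varphi$. Each $(2^n,2^n,2^n,1)$ difference set in $\ZZ_4^n$ relative to $2\ZZ_4^n$ is described by a planar function, and the associated projective plane is a commutative semifield plane when this function is quadratic \cite{Zhou13,SZ14}. By Theorem \ref{thm:planar}, all these planes are commutative semifield planes.
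\end{remark}

\subsection{Symplectic spreads with a cyclic group}

A \emph{symplectic spread} of a $2n$-dimensional symplectic space over $\FF_2$ is a set of $2^n+1$ totally isotropic $n$-dimensional subspaces, any two of which meet only in $0$.

\begin{theorem}\label{thm:spread}
Let $n\ge2$, and let $\Sigma$ be a symplectic spread of a $2n$-dimensional symplectic space over $\FF_2$. Suppose that a cyclic group $C$ of isometries, of order $2^n-1$, fixes two members of $\Sigma$ and is transitive on the others. Then the space can be identified with $\GF n\times\GF n$, with the form $\tr^n_1(xy'+x'y)$, in such a way that $\Sigma$ consists of $\{0\}\times\GF n$ and the subspaces
\[
\{(x,\,aL_{\mathbf e,\alpha}(ax)):x\in\GF n\},\qquad a\in\GF n,
\]
where $\mathbf e$ and $\alpha$ are as in Part (3) of Theorem \ref{thm:pp}.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be the fixed members. The symplectic form makes them dual $C$-modules, so $C$ acts faithfully on $X$. By the Cayley--Hamilton theorem, the algebra generated by $C$ on $X$ has at most $2^n$ elements. It contains $2^n-1$ units, so it is a field of order $2^n$. We may therefore identify $X$ with $\GF n$, and $Y$ with its dual under the trace form, so that $C$ consists of the maps $(x,y)\mapsto(a^{-1}x,ay)$ with $a\in\GF n^\star$.

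A third member of $\Sigma$ is the graph of a linear map $L$, which is self-adjoint because its graph is totally isotropic. Its images under $C$ are the graphs of the maps $aL(ax)$ with $a\ne0$, and $X$ is the graph for $a=0$. Any two of these graphs meet only in $0$, so $L$ satisfies condition (1) of Theorem \ref{thm:pp}. Hence $L(x)=cL_{\mathbf e,\alpha}(cx)$, and the constant $c$ is absorbed into $a$.
\end{proof}

\section{Summary and concluding remarks}\label{sec:conc}

We have obtained the following results.
\begin{enumerate}
\item The cyclic bent functions are exactly the functions (\ref{eq:Phi}) of \cite{DMTX}, up to scaling and affine terms, and their number is known (Theorem \ref{thm:main} and Corollary \ref{cor:count}). This solves Open problem \ref{orp:quad} and answers Open problem \ref{orp:deg} in the negative.
\item The differences in any $\ZZ_4$-valued mubent set are quadratic, so its MUBs come from a symplectic spread (Theorems \ref{thm:mubent} and \ref{thm:MUB}).
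\item Every planar function in characteristic two is quadratic (Theorem \ref{thm:planar}). This answers Open problem \ref{orp:planar} in the negative.
\item The permutation polynomials $xL(x)$ of $\GF n$ with $L$ self-adjoint are determined, together with the corresponding symplectic spreads (Theorems \ref{thm:pp} and \ref{thm:spread}).
\end{enumerate}

Two neighbouring questions are not settled here. The first is the semi-bent part of the classification problem in \cite{DMTX}. By Remark \ref{rem:semi}, it does not reduce to Theorem \ref{thm:main}.

\begin{orp}
Determine all quadratic cyclic semi-bent functions.
\end{orp}

The second is the long-standing binary analogue of Theorem \ref{thm:mubent}.

\begin{orp}
Consider $2^{m-1}$ Boolean functions on $V_m$, one of which is zero, such that the sum of any two distinct ones is bent. Must they all be quadratic?
\end{orp}

Corollary \ref{cor:boolean} gives a positive answer when the derivatives of all the functions in one common nonzero direction are affine. In general the proof of Lemma \ref{lem:lattice} does not carry over, because the $2^{m-1}$ sign vectors span only a subspace of half the dimension of $\mathbb R^{2^m}$.

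\begin{thebibliography}{99}

\bibitem{Abd15} K. Abdukhalikov, ``Symplectic spreads, planar functions and mutually unbiased bases,'' J. Algebraic Combin., vol. 41, pp. 1055--1077, 2015.

\bibitem{ADMTX} K. Abdukhalikov, C. Ding, S. Mesnager, C. Tang, and M. Xiong, ``Cyclic bent functions and their applications in sequences,'' IEEE Trans. Inf. Theory, vol. 67, no. 6, pp. 3473--3485, 2021.

\bibitem{BS19} D. Bartoli and K.-U. Schmidt, ``Low-degree planar polynomials over finite fields of characteristic two,'' J. Algebra, vol. 535, pp. 541--555, 2019.

\bibitem{BB25} C. Beierle and T. Beyne, ``A degree bound for planar functions,'' Combin. Theory, vol. 5, no. 3, Art. 17, 2025.

\bibitem{BCHO01} A. Blokhuis, R. S. Coulter, M. Henderson, and C. M. O'Keefe, ``Permutations amongst the Dembowski--Ostrom polynomials,'' in Finite Fields and Applications (Augsburg, 1999), Springer, pp. 37--42, 2001.

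\bibitem{BD98} S. B\"ocker and A. W. M. Dress, ``Recovering symbolically dated, rooted trees from symbolic ultrametrics,'' Adv. Math., vol. 138, pp. 105--125, 1998.

\bibitem{CCKS97} A. R. Calderbank, P. J. Cameron, W. M. Kantor, and J. J. Seidel, ``$\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets,'' Proc. London Math. Soc., vol. 75, pp. 436--480, 1997.

\bibitem{CM97} R. S. Coulter and R. W. Matthews, ``Planar functions and planes of Lenz--Barlotti class II,'' Des. Codes Cryptogr., vol. 10, pp. 167--184, 1997.

\bibitem{DM13} U. Dempwolff and P. M\"uller, ``Permutation polynomials and translation planes of even order,'' Adv. Geom., vol. 13, pp. 293--313, 2013.

\bibitem{DMTX} C. Ding, S. Mesnager, C. Tang, and M. Xiong, ``Cyclic bent functions and their applications in codes, codebooks, designs, MUBs and sequences,'' arXiv:1811.07725, 2018.

\bibitem{For88} G. D. Forney, Jr., ``Coset codes II: Binary lattices and related codes,'' IEEE Trans. Inf. Theory, vol. 34, no. 5, pp. 1152--1187, 1988.

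\bibitem{Gal67} T. Gallai, ``Transitiv orientierbare Graphen,'' Acta Math. Acad. Sci. Hungar., vol. 18, pp. 25--66, 1967.

\bibitem{HKCSS} A. R. Hammons, Jr., P. V. Kumar, A. R. Calderbank, N. J. A. Sloane, and P. Sol\'e, ``The $\mathbb Z_4$-linearity of Kerdock, Preparata, Goethals, and related codes,'' IEEE Trans. Inf. Theory, vol. 40, no. 2, pp. 301--319, 1994.

\bibitem{Kan26} W. M. Kantor, ``MUBs from bent functions,'' arXiv:2605.17594, 2026.

\bibitem{KW10} W. M. Kantor and M. E. Williams, ``Nearly flag-transitive affine planes,'' Adv. Geom., vol. 10, pp. 161--183, 2010.

\bibitem{Ker72} A. M. Kerdock, ``A class of low-rate nonlinear binary codes,'' Inform. Contr., vol. 20, no. 2, pp. 182--187, 1972.

\bibitem{LC07} Y. Laigle-Chapuy, ``A note on a class of quadratic permutations over $\mathbb F_{2^n}$,'' in Applied Algebra, Algebraic Algorithms and Error-Correcting Codes, Lecture Notes in Computer Science, vol. 4851, Springer, pp. 130--137, 2007.

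\bibitem{LN97} R. Lidl and H. Niederreiter, Finite Fields, 2nd ed., Cambridge University Press, 1997.

\bibitem{PSZ14} A. Pott, K.-U. Schmidt, and Y. Zhou, ``Semifields, relative difference sets, and bent functions,'' in Algebraic Curves and Finite Fields, De Gruyter, 2014; arXiv:1401.3294.

\bibitem{Rot76} O. S. Rothaus, ``On `bent' functions,'' J. Combin. Theory Ser. A, vol. 20, no. 3, pp. 300--305, 1976.

\bibitem{SZ14} K.-U. Schmidt and Y. Zhou, ``Planar functions over fields of characteristic two,'' J. Algebraic Combin., vol. 40, pp. 503--526, 2014.

\bibitem{Zhou13} Y. Zhou, ``$(2^n,2^n,2^n,1)$-relative difference sets and their representations,'' J. Combin. Des., vol. 21, pp. 563--584, 2013.

\bibitem{ZDL14} Z. Zhou, C. Ding, and N. Li, ``New families of codebooks achieving the Levenshtein bound,'' IEEE Trans. Inf. Theory, vol. 60, no. 11, pp. 7382--7387, 2014.

\end{thebibliography}
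\end{document}
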